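\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{center}

{\bf Moments of hybrid NBD at all ranks and the exact condition for their
oscillations.}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cumulant moments of a hybrid negative binomial distribution (NBD) are obtained
for all ranks and any number of components. For two components, the region of
parameters where the moments $H_q$ oscillate is found explicitly. In a wide
range, which includes equal parameters $k$, we prove that there is no
intermediate regime: either $H_q$ changes sign infinitely often with growing
amplitude, or no $H_q$ is negative. A necessary and sufficient condition for
a two-NBD to be built of independent clans follows. The two-NBD fit at 1.8 TeV,
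whose first five moments are positive, oscillates from the sixth rank on.
A fit to CMS data at 7 TeV has no negative $H_q$ of any rank.
\end{abstract}

The probabilities $P_n$ to produce $n$ particles in a high energy collision
contain information on correlations of every order. It is extracted from the
generating function $G(z)=\sum_nP_n(1+z)^n$ by means of the factorial moments,
the cumulant moments and their ratio,
\be
{\cal F}_q=\frac{d^qG}{dz^q}\Big|_{z=0},\qquad
{\cal K}_q=\frac{d^q\ln G}{dz^q}\Big|_{z=0},\qquad
H_q={\cal K}_q/{\cal F}_q .
\ee
Perturbative QCD predicts that $H_q$ passes through a negative minimum and then
oscillates with the rank $q$ \cite{qcd}. Such behaviour is seen in $e^+e^-$
and hadronic data \cite{data} (for a review see \cite{dgar}).

The same data are commonly fitted by a hybrid NBD, i.e., by a weighted sum of
negative binomial distributions \cite{glug,gugo,gug1,ghosh}. Its generating
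function is
\be
G=\sum_i\alpha_i(1-a_iz)^{-k_i},\qquad a_i=n_i/k_i,\qquad \sum_i\alpha_i=1,
\label{hyb}
\ee
where $n_i$ are the mean multiplicities and $\alpha_i,\,n_i,\,k_i>0$. A single
NBD has only positive cumulants. A sum of two can reproduce the observed
oscillations \cite{glug}, although part of the effect comes from the truncation
of the tail \cite{trunc}. To expose the origin of negative values, Dremin
\cite{drem} derived ${\cal K}_1,\dots,{\cal K}_5$ of the untruncated two-NBD
(2NBD), one rank at a time. Higher ranks can be written as sums over partitions
\cite{bril}, but these do not show the sign. Alternating cumulants caused by
a small admixture of a second class of events were studied in \cite{bkos}. The
related combinants of hybrid NBD were examined numerically in \cite{wilk}, and
the zeros of truncated generating functions in \cite{zero}.

The strongest result on all ranks that we know comes from probability theory.
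Kristiansen \cite{kris} proved Steutel's conjecture \cite{steu} that all scale
mixtures of gamma distributions of shape $k$ are infinitely divisible if and
only if $k\le2$. As explained below, it excludes negative $H_q$ when all
$k_i\le2$. It does not tell which mixtures have negative cumulants at larger
$k_i$, and this is where the fits usually lie.

Here we settle this question for 2NBD in a range that covers most fits.
Statement (A) gives all ranks for any number of components. It uses the
classical idea of comparing the zeros of a generating function with its
singularities (see, e.g., \cite{steu,flaj}). The main results are the explicit
boundary of the oscillating region (B), the positivity of every rank outside
that region (C), and the criterion for clans (D).

We give the label 1 to the component with the longest tail and assume
$a_1>a_i$ for $i>1$. From now on $G$ is regarded as a function of $w=a_1z$,
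holomorphic in the plane cut along $[1,\infty)$ and positive for $w<1$. Put
\be
S_q=\frac{{\cal K}_q}{(q-1)!\,a_1^q},\qquad\mbox{so that}\qquad
\ln G=\sum_{q\ge1}S_q\frac{w^q}{q}.
\ee
Let $\pi A(x)$ be the phase of $G(x+i0)$, continued from the origin along the
upper side of the real axis.

\medskip
\noindent{\bf (A)} {\it $G$ has finitely many non-real zeros $w_j$, counted with
multiplicity, and for all $q\ge1$
\be
S_q=q\int_1^\infty A(x)\,\frac{dx}{x^{q+1}}-\sum_jw_j^{-q}. \label{all}
\ee
If $R=\min|w_j|<1$, then $q^{k_1}R^qH_q$ has a positive upper limit and a
negative lower limit. If there is no zero in $|w|<1$, then $H_q=O(q^{-k_1})$.
If there is none in $|w|\le1$, then
$H_q\simeq\Gamma(k_1+1)/(\alpha_1q^{k_1})$ at large $q$.}
\medskip

\noindent We say that $H_q$ {\it oscillates} when $R<1$.

To prove (A), note that zeros cannot accumulate at a regular point of the cut,
since $G$ continues analytically across it. Near each singular point, and near
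infinity, a single power with a non-zero coefficient dominates $G$. Hence the
zeros are finite in number and $A$ is bounded. The polynomial
$\Pi=\prod_j(1-w/w_j)$ is positive on the real axis. Therefore $\ln(G/\Pi)$ is
holomorphic in the cut plane and has the jump $2\pi iA$ across the cut. It
grows at most logarithmically on the cut and at infinity, and Cauchy's formula
for its Taylor coefficients gives (\ref{all}).

The first term in (\ref{all}) tends to $A(1+0)=k_1$. Also
${\cal F}_q=\sum_i\alpha_ia_i^q\,\Gamma(k_i+q)/\Gamma(k_i)$, so that
\be
H_q=(1+o(1))\,\Gamma(k_1)\,\alpha_1^{-1}q^{-k_1}S_q . \label{hs}
\ee
This proves the last two assertions. If $R<1$, then $R^qS_q=-T_q+o(1)$, where
$T_q=\sum e^{-iq\vartheta_j}$ runs over the nearest zeros $Re^{i\vartheta_j}$.
The real sequence $T_q$ is bounded, has zero average over $q$, and has a
positive average square. Its upper limit is thus positive and its lower limit
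negative, which completes the proof.

A simple test for the absence of zeros in $|w|\le1$ is
\be
k_i\arcsin(a_i/a_1)\le\pi\quad\mbox{for all } i. \label{test}
\ee
Indeed, for $|w|\le1$ and $\im w>0$ every term of (\ref{hyb}) then has its phase
in $(0,\pi]$, and the first one in $(0,\pi)$. Hence $\im G>0$.

For two components, with weights $\alpha$ and $1-\alpha$, all zeros can be
located. Put
\be
r=\frac{a_2}{a_1}<1,\qquad L=\ln\frac{1-\alpha}{\alpha},\qquad
\Phi(w)=k_2\ln(1-rw)-k_1\ln(1-w).
\ee
Then
\be
G=(1-\alpha)(1-rw)^{-k_2}\left(1+e^{\Phi-L}\right), \label{gphi}
\ee
and the zeros are the solutions of $\Phi=L+i\pi\ell$. Throughout, $\ell$ denotes
an odd integer.

We describe the upper half-plane by the angles $\theta_1=-\arg(1-w)$ and
$\theta_2=-\arg(1-rw)$, which fill the triangle $0<\theta_2<\theta_1<\pi$.
With $p=1/r-1$, the sine rule gives
\be
|w-1|=\frac{p\sin\theta_2}{\sin(\theta_1-\theta_2)},\qquad
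|w-1/r|=\frac{p\sin\theta_1}{\sin(\theta_1-\theta_2)}. \label{sine}
\ee
The sides $\theta_2=0$, $\theta_1=\pi$ and $\theta_1=\theta_2$ thus correspond to
$w=1$, $1/r$ and $\infty$. Since $\im\Phi=k_1\theta_1-k_2\theta_2$, the set
$\im\Phi=\pi\ell$ is a straight segment in this triangle. It is therefore a
single curve $\gamma_\ell$ in the $w$-plane, and it exists precisely for
\be
\min(0,k_1-k_2)<\ell<k_1. \label{range}
\ee
$\Phi'$ has no non-real zeros, so $\re\Phi$ is strictly monotonic along
$\gamma_\ell$. The ends of the curve are read off from the triangle.

For $\ell>0$, it starts at $w=1$, where $\re\Phi=+\infty$. It ends at $1/r$ if
$\ell>k_1-k_2$ and at infinity if $\ell<k_1-k_2$, with $\re\Phi\to-\infty$ in
both cases. If $\ell=k_1-k_2$, it ends on the real axis beyond $1/r$. For
$\ell<0$, it runs from infinity, where $\re\Phi=+\infty$, to $1/r$, where
$\re\Phi=-\infty$.

Call the parameters generic if neither $k_1$ nor $k_1-k_2$ is an odd integer.
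Then each $\gamma_\ell$ carries exactly one zero $w_\ell$, and it is simple.
Let $m$ be the number of positive $\ell$ in (\ref{range}), so that $2m$ is the
even integer nearest to $k_1$. Using the principal value of the argument, put
\be
B(x)=\frac1\pi{\rm Arg}\left(1+e^{\Phi(x+i0)-L}\right),\qquad |B|<1.
\ee
Here $\im\Phi(x+i0)$ equals $\pi k_1$ for $1<x<1/r$ and $\pi(k_1-k_2)$ for
$x>1/r$. We have $A(1+0)=k_1$, and $B$ vanishes at $1/r$. Hence $A=2m+B$ on the
first interval and $A=2m+k_2+B$ on the second. Eq. (\ref{all}) becomes
\be
S_q=2m+k_2r^q+q\int_1^\infty B(x)\frac{dx}{x^{q+1}}-2\sum_\ell\re w_\ell^{-q}.
\label{two}
\ee
Non-generic values follow by continuity. For $k_1=k_2=k$ the zeros are
elementary:
\be
\frac1{w_\ell}=\frac{u_\ell-r}{u_\ell-1},\qquad u_\ell=\rho\,e^{i\pi\ell/k},\qquad
\rho=\left(\frac{1-\alpha}{\alpha}\right)^{1/k}. \label{zeros}
\ee
If this common $k$ is an integer, $G$ is rational, and its zeros and poles give
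\be
{\cal K}_q=(q-1)!\,a_1^q\left[k(1+r^q)-\sum_{j=1}^k
\left(\frac{u_{2j-1}-r}{u_{2j-1}-1}\right)^q\,\right]. \label{int}
\ee

We now decide when a zero lies in the unit disc. On its boundary write
$\Phi(e^{i\varphi})=X(\varphi)+iY(\varphi)$, $0<\varphi<\pi$, where
\begin{align}
X&=\frac{k_2}2\ln(1-2r\cos\varphi+r^2)-\frac{k_1}2\ln(2-2\cos\varphi),\\
Y&=\frac{k_1}2(\pi-\varphi)-k_2\,\omega(\varphi),\qquad
\omega(\varphi)=\arctan\frac{r\sin\varphi}{1-r\cos\varphi}.
\end{align}

\medskip
\noindent{\bf (B)} {\it For arbitrary $k_1,k_2>0$, the moments $H_q$ of 2NBD
oscillate if and only if one of the following holds.

(i) $L>X(\varphi_\ell)$ for some $\ell$ with $0<\ell<k_1/2$, where
$\varphi_\ell$ is the unique root of $Y=\pi\ell$.

(ii) For some $\ell<0$ the equation $Y=\pi\ell$ has two roots
$\varphi_\ell^\pm$, and $L$ lies strictly between $X(\varphi_\ell^-)$ and
$X(\varphi_\ell^+)$.

\noindent For $k_2\le k_1$ this reduces to $k_1>2$ and $L>X(\varphi_1)$. For
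$k_1=k_2=k$ it reads
\be
k>2\qquad\mbox{and}\qquad
\left(\frac{1-\alpha}{\alpha}\right)^{1/k}\cos\frac\pi k>\frac{n_1+n_2}{2n_1}.
\label{crit}
\ee}

For the proof, observe that $2\omega'=(1-r^2)/(1-2r\cos\varphi+r^2)-1$ strictly
decreases. Thus $\omega$ is strictly concave and $Y$ is strictly convex, with
$Y(0)=\pi k_1/2$ and $Y(\pi)=0$. The curve $\gamma_\ell$ meets the unit circle
exactly at the roots of $Y=\pi\ell$, and it always ends outside the closed disc.

If $\ell\ge k_1/2$, there is no root and the whole curve lies outside. If
$0<\ell<k_1/2$, there is one root. The curve leaves $w=1$ at the angle
$\theta_1=\pi\ell/k_1<\pi/2$, that is, into the disc. On its part inside the
disc $\re\Phi$ takes exactly the values above $X(\varphi_\ell)$, which gives (i).
If $\ell<0$, both ends are outside, so the curve can enter the disc only if
there are two roots. In that case $Y'\ne0$ at both, the crossings are
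transversal, and the arc between them is inside. This gives (ii).

For $k_2\le k_1$ there are no negative $\ell$. Moreover, on the circle
$|1-rw|^2=(1-r)^2+r|1-w|^2$, whence
\be
X'=\sin\varphi\left(\frac{k_2r}{|1-rw|^2}-\frac{k_1}{|1-w|^2}\right)<0.
\ee
As $\varphi_\ell$ decreases with $\ell$, the weakest condition in (i) is that
for $\ell=1$. Finally, (\ref{zeros}) gives
\be
|w_\ell|^{-2}=1+\frac{(1-r)(2\,\re u_\ell-1-r)}{|u_\ell-1|^2}, \label{mod}
\ee
which proves (\ref{crit}) and completes the proof of (B).

Eq. (\ref{mod}) also shows that, when (\ref{crit}) holds, the nearest zeros are
$w_1=Re^{i\vartheta}$ and its conjugate. By (\ref{hs}),
\be
H_q=-2\,\Gamma(k)\,\alpha^{-1}q^{-k}R^{-q}\,[\cos q\vartheta+o(1)]. \label{osc}
\ee

So far we have controlled only the sign at large ranks. Outside the oscillating
region, negative values at low ranks are still possible. For example, take
$k_1=2$, $k_2=100$, $r=0.03$, $\alpha=0.1$. The test (\ref{test}) is satisfied, so
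$H_q>0$ at large $q$. Yet the first three factorial moments, in units of
$a_1^q$, are $2.9$, $8.781$ and $27.434$, and they give
${\cal K}_3=-0.18\,a_1^3$. The next statement shows that this can happen only
if $k_2$ is considerably larger than $k_1$.

\medskip
\noindent{\bf (C)} {\it Let
\be
k_2\le2+\frac{2k_1}{1+r}, \label{cond}
\ee
which holds for every $r$ if $k_2\le k_1+2$. Put
$L_c=\min_{0<\ell<k_1/2}X(\varphi_\ell)$, with $L_c=+\infty$ for $k_1\le2$.
If $L>L_c$, then $H_q$ oscillates. If $L\le L_c$, then $H_q\ge0$ for every $q$.}
\medskip

We first show that negative $\ell$ play no role in the disc. On the semicircle
$w=e^{i\psi}/r$ we have $\theta_2=(\pi-\psi)/2$ and
$\theta_1=\pi-\psi-\omega(\psi)$. The concave function $\omega$ lies below its
tangent at $\pi$, so $\omega(\psi)\le(\pi-\psi)\,r/(1+r)$. Hence
$\theta_1\ge2\theta_2/(1+r)$, and (\ref{cond}) gives
$\im\Phi\ge-2\theta_2>-\pi$. The curves with $\ell<0$ come from infinity and do
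not meet this semicircle, so they lie in $|w|>1/r$. By (B), $H_q$ oscillates
exactly when $L>L_c$. It remains to prove $S_q\ge0$ for $L\le L_c$.

If $k_1,k_2\le2$, this follows from \cite{kris}. Indeed, $G(z)$ is the moment
generating function of a mixture of gamma distributions with shapes $k_i$. A
gamma variable of shape $k<2$ is the product of one of shape 2 and an
independent beta variable. The mixture is therefore a scale mixture of shape 2
and is infinitely divisible. Its cumulants, which are the ${\cal K}_q$, are then
non-negative. So we may assume
\be
\max(k_1,k_2)>2. \label{big}
\ee
We may also assume that the parameters are generic. This is because $L_c$ is
continuous in $k_1$: a new value of $\ell$ enters at $k_1=2\ell$ with
$X(\varphi_\ell)=+\infty$. Any point with $L\le L_c$ is thus a limit of generic
points with $L<L_c$ and slightly larger $k_1$. They still obey (\ref{cond}) and
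(\ref{big}), and $S_q$ is continuous.

Let $m'$ be the number of negative $\ell$ in (\ref{range}). The corresponding
zeros satisfy $|w_\ell|>1/r$, so (\ref{two}) implies
\be
S_q\ge q\int_1^{1/r}\!B\,\frac{dx}{x^{q+1}}
+q\int_{1/r}^\infty(k_2+B-2m')\frac{dx}{x^{q+1}}
+2\sum_{\ell>0}\left(1-|w_\ell|^{-q}\right). \label{low}
\ee
Every term of the last sum is non-negative, since the disc contains no zeros.
In the first integral $B$ has the sign of $\sin\pi k_1$. In the second, $B$ lies
between 0 and the number $b\in(-1,1)$ which is congruent to $k_1-k_2$ modulo 2.

If $m'\ge1$, the second integrand is non-negative. Indeed,
$k_2+b=k_1+2m'>2m'$, and also $k_2\ge2m'$. For $k_1\ge1$ the latter follows from
$k_2-k_1>2m'-1$. For $k_1<1$, Eq. (\ref{cond}) gives $k_2-k_1<3$, so $m'=1$, and
$k_2>2$ by (\ref{big}). If $m'=0$, the number $k_2+b$ exceeds $-1$ and is
congruent to $k_1$. It can be negative only if
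\be
k_1=2m-\delta,\qquad 0<\delta<1, \label{bad}
\ee
and $k_2+\delta<1$. Thus $S_q\ge0$ unless (\ref{bad}) holds.

In the case (\ref{bad}) the cut gives a negative contribution. We show that it
is outweighed by the term with $\ell=2m-1$ in (\ref{low}). Denote this zero by
$w_*$ and its curve by $\gamma$. Let $I$ be the real interval with the same ends
as $\gamma$: $I=(1,1/r)$ if $k_2+\delta>1$, and $I=(1,\infty)$ if
$k_2+\delta<1$. On $I$ we have $B<0$, and by the preceding discussion
\be
S_q\ge2\left(1-|w_*|^{-q}\right)-q\int_I|B|\,\frac{dx}{x^{q+1}}. \label{low2}
\ee
The key estimate, proved below, is
\be
\int_I|B|\,dx\le2(\re w_*-1). \label{key}
\ee
Since $|B|\le2$ and $x^{-q-1}$ decreases, it implies
\be
q\int_I|B|\frac{dx}{x^{q+1}}\le2q\int_1^{\re w_*}\frac{dx}{x^{q+1}}
=2\left(1-(\re w_*)^{-q}\right)\le2\left(1-|w_*|^{-q}\right).
\ee
Then $S_q\ge0$ follows from (\ref{low2}) for all ranks at once.

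To prove (\ref{key}), parameterize $\gamma$ by $\xi=\re\Phi-L$ and write
$w-1=s(\xi)=\sigma+i\tau$. The point $w=1$ corresponds to $\xi=+\infty$ and
$w_*$ to $\xi=0$. Between $\gamma$ and $I$ we have
$(2m-1)\pi<\im\Phi<2m\pi$, so the principal logarithm $h=\ln(1+e^{\Phi-L})$ is
holomorphic there. On $I$, $\im h=-\pi|B|$. On $\gamma$,
$\re h=\ln|1-e^\xi|$, while $\im h$ equals $-\pi$ for $\xi>0$ and 0 for $\xi<0$.
The singularities of $h$ on the boundary are logarithmic. If $I$ is infinite,
then $h=O(|w|^{k_2-k_1})$ with $k_1-k_2>2m-1\ge1$. Cauchy's theorem therefore
gives $\int_Ih\,dw=\int_\gamma h\,dw$. Taking imaginary parts and integrating by
parts, we get
\be
\int_I|B|\,dx=\sigma(0)+\frac1\pi\int_{-\infty}^\infty\tau'\ln|1-e^\xi|\,d\xi
=\sigma(0)+\frac1\pi\,{\rm P}\!\!\int_{-\infty}^\infty
\frac{\tau(\xi)\,d\xi}{e^{-\xi}-1}, \label{pv}
\ee
where P denotes the principal value. The boundary terms vanish, because
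$s=O(e^{-\xi/k_1})$ as $\xi\to+\infty$, while as $\xi\to-\infty$ it is either
bounded or $O(e^{-\xi/(k_1-k_2)})$ with $k_1-k_2>1$.

Choose $\kappa=k_1$ if $k_2\ge k_1/2$, and $\kappa=k_1-k_2$ otherwise. In the
latter case (\ref{big}) and (\ref{bad}) give $k_1>3$ and $\kappa>k_1/2$, so
$\kappa>1$ always. We claim that $\tau e^{\xi/\kappa}$ is non-decreasing.
Put $\lambda=1/|s|$, $\mu=1/|p-s|$ and $\chi=\arg s=\pi-\theta_1$. The equation
of $\gamma$ is
\be
k_1\chi+k_2\theta_2=\pi(1-\delta). \label{curve}
\ee
Along it $s'=1/\Phi'=-1/U$, where
\be
U=\frac{k_1}s+\frac{k_2}{p-s},\qquad
|U|^2=k_1^2\lambda^2+k_2^2\mu^2+2k_1k_2\lambda\mu\cos(\chi+\theta_2).
\ee
Hence
\be
\tau'+\frac\tau\kappa=\frac{\tau\Delta}{\kappa|U|^2},\qquad
\Delta=|U|^2-\kappa\,(k_1\lambda^2-k_2\mu^2).
\ee
For $\kappa=k_1-k_2$ we find $\Delta=k_1k_2\,|s^{-1}+(p-s)^{-1}|^2\ge0$. For
$\kappa=k_1$ we use $\lambda/\mu=\sin\chi/\sin\theta_2$, which follows from
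(\ref{sine}), and find
\be
\Delta=k_2\mu^2\left[k_2+k_1\frac{\sin(2\chi+\theta_2)}{\sin\theta_2}\right].
\ee
This is positive, since $k_2\ge k_1/2$ and (\ref{curve}) give
$2\chi+\theta_2\le2\pi(1-\delta)/k_1\le\pi$. The claim is proved.

Thus $\tau(\xi)\le\tau(0)e^{-\xi/\kappa}$ for $\xi<0$, where the kernel in
(\ref{pv}) is positive. The opposite inequality holds for $\xi>0$, where the
kernel is negative. With
${\rm P}\!\int_0^\infty v^{1/\kappa-1}dv/(v-1)=-\pi\cot(\pi/\kappa)$ we obtain
\be
\int_I|B|\,dx\le\sigma(0)-\tau(0)\cot\frac\pi\kappa
=2\sigma(0)-|s(0)|\,\frac{\sin(\chi+\pi/\kappa)}{\sin(\pi/\kappa)},
\ee
where $\chi$ is taken at $\xi=0$. By (\ref{curve}), $\chi<\pi(1-\delta)/k_1$.
For $\kappa=k_1$ this gives $\chi+\pi/\kappa<\pi(2-\delta)/k_1\le\pi$. For
$\kappa=k_1-k_2$ it gives $\chi+\pi/\kappa<3\pi/k_1<\pi$. In both cases the last
sine is positive. This proves (\ref{key}), and with it (C).

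Because (C) covers every rank, it also decides whether the whole distribution
can be produced by independent clans \cite{clan}. By this we mean a Poisson
number of clans with an arbitrary common distribution of particles per clan.
This property is equivalent to infinite divisibility. It holds exactly when all
combinants, the Taylor coefficients of $\ln[G/P_0]$ in $\zeta=1+z$, are
non-negative \cite{fell}. Now
\be
(1-a_iz)^{-k_i}=(1+a_i)^{-k_i}\left(1-\frac{a_i\zeta}{1+a_i}\right)^{-k_i}.
\ee
So $G/P_0$, as a function of $\zeta$, again has the form (\ref{hyb}), with the
same $k_i$ and with
\be
r'=r\,\frac{1+a_1}{1+a_2}<1,\qquad L'=L+k_1\ln(1+a_1)-k_2\ln(1+a_2).
\ee
Applying (B) and (C) to it, we obtain the following.

\medskip
\noindent{\bf (D)} {\it Let $k_2\le k_1+2$. A 2NBD is built of independent clans
if and only if $L'\le L_c$, with $L_c$ evaluated at $r'$. Otherwise its
combinants change sign infinitely often. For $k_1=k_2=k$ the condition is that
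$k\le2$ or
\be
\left(\frac{1-\alpha}{\alpha}\right)^{1/k}\cos\frac\pi k\le
\frac12\left(\frac{n_2}{n_1}+\frac{k+n_2}{k+n_1}\right). \label{clan}
\ee}

The right-hand side of (\ref{clan}) decreases to $n_2/n_1$ when both means grow
in proportion, and the rescaled 2NBD then tends to a mixture of two gamma
distributions. Infinite divisibility survives this limit. Conversely, it passes
from the gamma mixture to every 2NBD obtained from it by Poisson mixing. Hence
{\it a mixture of two gamma distributions of shape $k>2$ with means $n_1>n_2$ is
infinitely divisible if and only if $\rho\cos(\pi/k)\le n_2/n_1$.} For two
components, this describes the whole range above the threshold of \cite{kris}.

Let us apply these results to published fits. The numbers below are direct
evaluations of the formulae at the central values of the parameters. They refer
to the fitted untruncated distributions, and fit errors are not included.

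The 2NBD at 1.8 TeV used in \cite{drem} has, in our labelling, $\alpha=0.38$,
$n_1=61.6$, $n_2=30$ and $k=7$. No oscillations were seen there in the first five
ranks. However, the two sides of (\ref{crit}) are $0.966$ and $0.744$, so this
distribution does oscillate. Eq. (\ref{zeros}) gives $1/R=1.43$ and the period
$2\pi/\vartheta=7.2$. Eq. (\ref{int}) reproduces $H_2,\dots,H_5$ of \cite{drem}
and continues them as shown in Table 1. The first negative moment is the sixth.

\medskip
{\bf Table 1.}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$q$ & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
$10^3H_q$ & 12.0 & $-0.67$ & $-3.7$ & $-2.2$ & 0.42 & 2.1 \\ \hline
\end{tabular}
\end{center}

In Table 2 this fit is compared with the fits of \cite{ghosh} to CMS data in
$|\eta|<2.4$. The column $J$ shows the interval of $L$ from (B) for $\ell=1$,
except at 0.9 TeV, where it is that for $\ell=-1$. At that energy the soft
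component has the longer tail, and the oscillations are of type (ii).

\medskip
{\bf Table 2.}

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|} \hline
 & $k_1$ & $k_2$ & $r$ & $L$ & $J$ & $H_q$ \\ \hline
$p\bar p$, 1.8 TeV & 7 & 7 & 0.487 & 0.49 & $(-1.34,\infty)$ & oscillates \\
$pp$, 0.9 TeV & 2.44 & 8.13 & 0.713 & $-1.52$ & $(-3.30,\,0.79)$ & oscillates \\
$pp$, 2.36 TeV & 6.27 & 2.57 & 0.916 & 0.80 & $(-1.27,\infty)$ & oscillates \\
$pp$, 7 TeV & 3.25 & 2.38 & 0.439 & $-0.04$ & $(0.64,\infty)$ & $\ge0$ for all $q$ \\
\hline
\end{tabular}
\end{center}

At 7 TeV both $k_i$ exceed 2, so the absence of negative moments is a
consequence of (C) and is not covered by \cite{kris}. For the same fit
$L'=4.1$, whereas $L_c=2.8$ at $r'=0.923$. By (D), its combinants change sign at
sufficiently high ranks and it is not built of independent clans. Thus even the
non-negativity of all $H_q$ does not guarantee a clan structure. The three-NBD
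model for 14 TeV in full phase space \cite{gug1} has $k_i=0.1212,\ 3.7,\ 7$ and
$a_i=3795,\ 23.5,\ 5.7$. It satisfies (\ref{test}), so its $H_q$ do not oscillate
and are positive at large ranks.

In summary, the five cumulants of \cite{drem} have been extended to all ranks
and any number of components, and the oscillating region of 2NBD has been found
for all $k_1,k_2>0$ and $a_1\ne a_2$. Under the condition (\ref{cond}), a single
inequality on the weight separates endless oscillations from the non-negativity
of every moment. Some condition of this kind is necessary, but we do not claim
that (\ref{cond}) is the widest one. For three or more components, (A) fixes the
behaviour at large ranks, while a criterion for all ranks remains open. For the
comparison with QCD, (B) tells whether a given fit oscillates by itself, before
any truncation of its tail.

\end{document}
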